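\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[equation]{}

\newcommand{\bcone}{\mathbf{B}}
\newcommand{\dcone}{\mathbf{D}}
\newcommand{\rcone}{\mathbf{R}}
\newcommand{\perf}{\mathcal{F}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
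\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bsc}{\boldsymbol c}
\newcommand{\bsf}{\boldsymbol f}
\newcommand{\bst}{\boldsymbol t}
\newcommand{\bsx}{\boldsymbol x}

\begin{document}

\title[Boij-S\"oderberg cones over graded rings]{Boij-S\"oderberg cones with and without linear Noether normalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyengar, Ma, and Walker bounded the Betti cones of a graded ring that has a linear Noether normalization. We sharpen their bound, extend it to all finitely generated graded algebras over a field, and characterize the algebras that attain it. This determines all the cones in their setting, with no Cohen-Macaulay hypothesis. We then show that no description of this kind covers all graded rings. Over a weighted polynomial ring the cone of finite length modules is locally polyhedral in two variables, and need not be in three. For one ring in four variables it is not closed, it determines the characteristic of the field, and membership in it is undecidable.
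\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $k$ be a field and $R$ a \emph{graded $k$-algebra}, by which we mean a finitely generated commutative $\bbN$-graded algebra with $R_0=k$. Write $\bcone^c(R)$ for the rational cone spanned by the Betti tables of finitely generated graded $R$-modules of finite projective dimension and codimension at least $c$. Write $\bcone^c_d$ for the cone spanned by the pure tables $\beta(t_0,\dots,t_l)$ with $c\le l\le d$; see \eqref{eq:pure}. For a standard graded polynomial ring in $d$ variables these cones coincide, by work of Boij and S\"oderberg \cite{BS08,BS12} and of Eisenbud and Schreyer \cite{ES}.

Iyengar, Ma, and Walker \cite{IMW} proved that $\bcone^c(R)\subseteq\bcone^c_{\dim R}$ whenever $R$ has a linear Noether normalization, and that the two are equal if $R$ is also Cohen-Macaulay. Our first result needs neither hypothesis.

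\begin{theorem}[Theorem~\ref{th:main}]
\label{th:intro1}
For every graded $k$-algebra $R$ and $0\le c\le \depth R$ one has
\[
\bcone^c(R)\subseteq \bcone^c_{\depth R}\,.
\]
Equality holds if and only if $\grade (R_1R)=\depth R$. In particular, it holds whenever $R$ has a linear Noether normalization.
\end{theorem}

For $c>\depth R$ the cone $\bcone^c(R)$ is zero. Theorem~\ref{th:main} also treats finite free complexes. It computes their cone, for every codimension sequence, over every ring considered in \cite{IMW}. The multiplicity bounds of that paper extend to all graded $k$-algebras as well; see Corollary~\ref{co:mult}. These results are deduced from the theorem in \cite{IMW}, and the deduction is short.

What one would really like is a description of the cone for \emph{every} graded $k$-algebra, in the style of Boij and S\"oderberg. This would be a list of spanning vectors, independent of $k$, with finitely many in each bounded range of degrees. Call a cone \emph{locally polyhedral} if it has this finiteness property. Most of the paper is devoted to showing that such a description is impossible, even for polynomial rings, and to finding where it first breaks down.

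\begin{theorem}[Theorems~\ref{th:two}, \ref{th:three}, and \ref{th:four}]
\label{th:intro2}
Let $S$ be a polynomial ring over $k$ in $d$ variables of positive degrees, and $\bcone^d(S)$ its cone of Betti tables of modules of finite length.
\begin{enumerate}[\quad\rm(1)]
\item If $d=2$, then $\bcone^2(S)$ is locally polyhedral and independent of $k$. It is the image of a cone defined by explicit linear inequalities.
\item If $d=3$ and the degrees are $2,2,3$, then $\bcone^3(S)$ is not locally polyhedral.
\item There is a choice of degrees with $d=4$ such that, for every $k$, the cone $\bcone^4(S)$ is not closed, it determines the characteristic of $k$, and no algorithm decides whether a given table belongs to it.
\end{enumerate}
\end{theorem}

The proof in \cite{IMW} relies on the closedness of the cone over a Noether normalization, and on its independence of the characteristic. By (3), both can fail when the normalization is not linear. Part (3) comes from a universality statement, Theorem~\ref{th:universal}: any system of rank conditions on noncommutative polynomials in matrices defines a linear section of some $\bcone^4(S)$. We do not know whether membership can be undecidable when $d=3$.

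Finite free complexes were introduced into the theory by Eisenbud and Erman \cite{EE}, and the idea of producing them by base change from a polynomial ring is theirs. In two variables, the closest earlier results concern Hilbert functions for degrees $1$ and $n$ \cite{BM}, and families of extremal rays for the fine bigrading \cite{BEK,BF}.

Part (3) has counterparts for subspace arrangements. K\"uhne and Yashfe \cite{KY} proved that multilinear representability of matroids is undecidable, using von Staudt constructions and a theorem of Slobodskoi. The Weyl relation is exploited for matroids in \cite{KPY}. Two recent preprints show that the rank cones of a fixed number of subspaces can be non-polyhedral and non-closed \cite{LRC}, and establish universality and undecidability results for linear images of entropy and rank cones \cite{ULI}. Our proofs do not depend on these four papers. The new step is Proposition~\ref{pr:subspaces}, which passes from subspaces to Betti tables. It is in the spirit of the universality theorem of Billey and Vakil for four flags \cite{BV}. The idea of feeding an input to a fixed system through its numerical data occurs in \cite{FMS}.

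\section{Boij-S\"oderberg theory}
This section fixes notation, following \cite{EE,IMW}, and states the results we quote from the theory. Throughout, $R$ is a graded $k$-algebra of dimension $d$, and $\fm:=R_{\geqslant1}$. Modules over $R$ are finitely generated and graded. The codimension of a module is the height of its annihilator; for the zero module it is $\infty$.

\begin{chunk}
The Betti table of a finite free complex $F$ has entries $\beta_{i,j}(F):=\dim_k\HH_i(F\otimes_Rk)_j$. It lies in $V:=\bigoplus_{\bbZ\times\bbZ}\bbQ$. For a finite set $\Omega\subset\bbZ\times\bbZ$, let $V_\Omega$ be the space of tables supported on $\Omega$. A cone $C\subseteq V$ is \emph{closed} if each $C\cap V_\Omega$ is closed in $V_\Omega$. It is \emph{locally polyhedral} if each $C\cap V_\Omega$ is spanned by finitely many vectors.

A \emph{codimension sequence} is a non-decreasing sequence $\bsc=(c_i)_{i\in\bbZ}$ in the ordered set $\varnothing<0<\dots<d<\infty$. Let $\perf^{\bsc}(R)$ consist of the minimal finite free complexes $F$ with $F_i=0$ when $c_i=\varnothing$, and $\codim\HH_i(F)\ge c_i$ otherwise. Their Betti tables span a cone $\bcone^{\bsc}(R)$. The cone $\bcone^c(R)$ of the introduction corresponds to $\bsc=(\dots,\varnothing,c,\infty,\dots)$, with $c$ in position $0$. Since $\perf^{\bsc}(R)$ is closed under direct sums, every element of $\bcone^{\bsc}(R)$ has a positive integer multiple that is the table of a single complex.
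\end{chunk}

\begin{chunk}
A \emph{degree sequence} $\bst$ is a list of integers $t_a<\dots<t_{a+l}$ with $0\le l\le d$. Set $\inf\bst:=a$ and $\codim\bst:=l$. The nonzero entries of the \emph{pure table} $\beta(\bst)$ are
\begin{equation}
\label{eq:pure}
\beta(\bst)_{i,t_i}:=\frac{\prod_{n\ne a}|t_n-t_a|}{\prod_{n\ne i}|t_n-t_i|}\qquad\text{for } a\le i\le a+l\,.
\end{equation}
One calls $\bst$ \emph{compatible} with $\bsc$ if $0\le c_a\le l\le c_{a+1}$. The corresponding pure tables span a cone $\bcone^{\bsc}_d$.
\end{chunk}

\begin{theorem}[{\cite[Theorem~0.1]{ES}}]
\label{th:ES}
If $\inf\bst=0$ and $\codim\bst=l$, then a positive multiple of $\beta(\bst)$ is the Betti table of a module of finite length over the standard graded polynomial ring in $l$ variables over $k$. \qed
\end{theorem}

\begin{theorem}[{\cite[Theorem~6.2]{IMW}}]
\label{th:IMW}
If $k$ is infinite and perfect, and $R$ has a system of parameters in $R_1$, then $\bcone^{\bsc}(R)\subseteq\bcone^{\bsc}_d$ for every $\bsc$. \qed
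\end{theorem}

\section{Cones of Betti tables}

\begin{chunk}
Set $\delta:=\depth R$. Given $\bsc$, set $b:=\sup\{i\mid c_i\ne\infty\}\in\bbZ\cup\{\pm\infty\}$. Let $\bcone^{\bsc}_{d,\delta}$ be the cone spanned by the $\beta(\bst)$ such that $\bst$ is compatible with $\bsc$ and
\[
\inf\bst+\codim\bst\le b+\delta\,.
\]
For $\bsc=(\dots,\varnothing,c,\infty,\dots)$ this is the cone $\bcone^c_\delta$.
\end{chunk}

\begin{theorem}
\label{th:main}
Let $k$ be any field and $R$ any graded $k$-algebra.
\begin{enumerate}[\quad\rm(1)]
\item For every codimension sequence $\bsc$ one has $\bcone^{\bsc}(R)\subseteq\bcone^{\bsc}_{d,\delta}$.
\item Equality holds for all $\bsc$ if and only if $R/R_1R$ has finite length.
\item For $0\le c\le\delta$, one has $\bcone^c(R)=\bcone^c_\delta$ if and only if $\grade(R_1R)=\delta$.
\end{enumerate}
\end{theorem}

The proof uses two changes of rings, and a source of complexes with pure tables.

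\begin{chunk}
\label{ch:basechange}
A flat integral extension of noetherian rings preserves heights of primes under contraction. So extension of scalars along it preserves codimensions of modules. So does restriction of scalars, when the extension is finite.

Let $\bar k$ be an algebraic closure of $k$. Then $\bcone^{\bsc}(R)=\bcone^{\bsc}(R\otimes_k\bar k)$. Indeed, extension of scalars gives one inclusion. Conversely, a complex in $\perf^{\bsc}(R\otimes_k\bar k)$ is defined over a finite extension $k'$ of $k$. Restricting it from $R\otimes_kk'$ to $R$ yields a complex in $\perf^{\bsc}(R)$, and multiplies the Betti table by $[k':k]$. Passing to $\bar k$ does not change $d$, $\delta$, or the conditions in Theorem~\ref{th:main}.

Next, let $y_1,\dots,y_d$ be a homogeneous system of parameters for $R$, of degrees $w_1,\dots,w_d$, and set
\[
R':=R[z_1,\dots,z_d]/(z_1^{w_1}-y_1,\dots,z_d^{w_d}-y_d)\qquad\text{with } \deg z_i=1\,.
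\]
This is a graded $k$-algebra, finite and free over $R$, and $z_1,\dots,z_d$ is a linear system of parameters for it. The functor $R'\otimes_R-$ maps $\perf^{\bsc}(R)$ to $\perf^{\bsc}(R')$ and preserves Betti tables.
\end{chunk}

\begin{lemma}
\label{le:pure}
Let $\bst$ be a degree sequence with $\inf\bst=a$ and $\codim\bst=l$, and let $\bsx=x_1,\dots,x_l$ be elements of $R_1$. There is a minimal finite free complex $F$, whose table is a positive multiple of $\beta(\bst)$, such that
\[
\supp\HH_{a+i}(F)\subseteq\supp\HH_i(\bsx;R)\qquad\text{for all } i\,.
\]
\end{lemma}

\begin{proof}
We may assume $a=0$. Map the polynomial ring $A$ in $l$ variables to $R$ by means of $\bsx$. Let $N$ be the $A$-module from Theorem~\ref{th:ES}, and $F$ the base change to $R$ of its minimal resolution. Then $\HH_i(F)=\Tor^A_i(R,N)$. The module $N$ has a finite filtration by twists of $k$, and $\Tor^A_i(R,k)=\HH_i(\bsx;R)$. The assertion on supports follows.
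\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \ref{ch:basechange} we may assume $k$ is algebraically closed.

(1) Fix $F$ in $\perf^{\bsc}(R)$. Theorem~\ref{th:IMW}, applied to $R'\otimes_RF$, expresses $\beta(F)$ as a positive combination of tables $\beta(\bst)$ with $\bst$ compatible with $\bsc$. If $b=\infty$ we are done, and if $b=-\infty$ then $F=0$. Otherwise $\HH_i(F)=0$ for $i>b$, so $F_{\geqslant b}$ is a shifted minimal resolution of a module. The Auslander-Buchsbaum formula gives $F_i=0$ for $i>b+\delta$. Pure tables have non-negative entries, so every $\bst$ that occurs satisfies $\inf\bst+\codim\bst\le b+\delta$.

(2) Suppose $R/R_1R$ has finite length. Let $\bst$ be one of the sequences defining $\bcone^{\bsc}_{d,\delta}$, with $\inf\bst=a$ and $\codim\bst=l$. No homogeneous prime other than $\fm$ contains $R_1$. So we can choose $x_1,\dots,x_l$ in $R_1$ such that $x_{j+1}$ avoids every associated prime of $R/(x_1,\dots,x_j)$ other than $\fm$.

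The sequence $\bsx$ is then regular on $R_\fp$ for each homogeneous prime $\fp\neq\fm$ containing it. Hence $\codim\HH_0(\bsx;R)\ge l$, and $\HH_i(\bsx;R)$ has finite length for $i\ge1$. Moreover the first $\min\{l,\delta\}$ elements form a regular sequence on $R$, so $\HH_i(\bsx;R)=0$ for $i>\max\{0,l-\delta\}$.

Take $F$ as in Lemma~\ref{le:pure}. Then $\codim\HH_a(F)\ge l\ge c_a$. If $\HH_i(F)\neq0$ for some $i>a$, then $i\le a+l-\delta\le b$, so $c_i\le d=\codim\HH_i(F)$. Thus $F$ is in $\perf^{\bsc}(R)$, and $\beta(\bst)$ is in $\bcone^{\bsc}(R)$.

Conversely, suppose equality holds for the constant sequence with value $d$. Then some minimal complex $F$ with homology of finite length has as its table a positive multiple of $\beta(0,1,\dots,d)$. The module $\HH_0(F)$ is nonzero and presented by a matrix of linear forms, so it maps onto $R/R_1R$.

(3) If $\grade(R_1R)=\delta$, prime avoidance gives a regular sequence of length $\delta$ in $R_1$. Apply Lemma~\ref{le:pure} to its initial segments. Each $\beta(t_0,\dots,t_l)$ with $l\le\delta$ is then, up to a multiple, the table of the resolution of a module of codimension at least $l$.

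Conversely, suppose $\beta(0,1,\dots,\delta)$ is in $\bcone^c(R)$. Then some module has a linear resolution $F$ of length $\delta$. For each prime $\fp\supseteq R_1R$ the resolution $F_\fp$ is still minimal, so $\depth R_\fp\ge\delta$. This means that $\grade(R_1R)=\delta$.
\end{proof}

For a nonzero module $M$ with Hilbert series $H_M(t)$, set
\[
\deg M:=\lim_{t\to1}(1-t)^{\dim M}H_M(t)\,.
\]
When $R$ has a linear Noether normalization this is the multiplicity of $M$; see \cite[\S4]{IMW}.

\begin{corollary}
\label{co:mult}
Let $R$ be any graded $k$-algebra, and $M\ne0$ a module of finite projective dimension and codimension $c$, generated in degree $0$. Let $t_i$ and $T_i$ be the least and the greatest $j$ with $\beta_{i,j}(M)\neq0$. Then
\[
\deg M\le\beta_{0,0}(M)\,\frac{T_1\cdots T_c}{c!}\,\deg R\,.
\]
If $M$ is perfect, then also $\deg M\ge\beta_{0,0}(M)\,\frac{t_1\cdots t_c}{c!}\,\deg R$.
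\end{corollary}

\begin{proof}
Under the hypotheses of Theorem~\ref{th:IMW} this is \cite[Corollary~6.3]{IMW}. The extensions in \ref{ch:basechange} reduce us to that case: they preserve $\beta(M)$ and $c$, and multiply $\deg M$ and $\deg R$ by the same factor.
\end{proof}

\section{Polynomial rings in two variables}
In this section $S:=k[x,y]$, where $\deg x=a$ and $\deg y=b$ are arbitrary positive integers. We determine the Betti tables of all $S$-modules of finite length.

\begin{chunk}
\label{ch:system}
Consider finitely supported families of non-negative numbers $n_{p,q}$, $m_{p,q}$, $r_p$, $s_q$, for $p,q\in\bbZ$. We require that $n_{p,q}=0$ unless $p<q$ and $p\equiv q \pmod a$, and that for all $p,q$ one has
\begin{gather*}
m_{p,q}\le n_{p,q}\qquad\text{and}\qquad m_{p,q}\le n_{p-b,q-b}\,,\\
\sum_{q'}m_{p,q'}\le r_p\le\sum_{q'<q}n_{p,q'}+m_{p,q}+\sum_{q'>q}n_{p-b,q'-b}\,,\\
\sum_{p'}m_{p',q}\le s_q\le\sum_{p'<p}n_{p',q}+m_{p,q}+\sum_{p'>p}n_{p'-b,q-b}\,.
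\end{gather*}
Set $u_j:=\sum_qn_{j,q}$ and $v_j:=\sum_pn_{p,j}$. The \emph{table} of such a solution is given by
\begin{equation}
\label{eq:two}
\beta_{0,j}=u_j-r_j\,,\qquad\beta_{1,j}=u_{j-b}-r_j+v_j-s_j\,,\qquad\beta_{2,j}=v_{j-b}-s_j\,.
\end{equation}
\end{chunk}

\begin{theorem}
\label{th:two}
The Betti tables of $S$-modules of finite length are precisely the tables of the integer solutions of \ref{ch:system}. Hence $\bcone^2(S)$ consists of the tables of the rational solutions. It is locally polyhedral and independent of $k$.
\end{theorem}

The maximal rank in the next lemma is a case of a known formula for completions of partial matrices \cite{CJRW}. We include a proof valid over any field.

\begin{lemma}
\label{le:ranks}
Consider linear maps $\bigoplus_{i\in\bbZ}k^{\nu'_i}\to\bigoplus_{i\in\bbZ}k^{\nu_i}$ of finite dimensional spaces whose component from summand $i$ to summand $i'$ is zero for $i'>i$, a prescribed map of rank $m_i$ for $i'=i$, and arbitrary for $i'<i$. Their ranks are precisely the integers $r$ such that
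\[
\sum_im_i\le r\le\sum_{i<l}\nu_i+m_l+\sum_{i>l}\nu'_i\qquad\text{for all } l\,.
\]
\end{lemma}

\begin{proof}
The lower bound holds for any block triangular matrix, and it is attained when the free entries are zero. The upper bound holds because the map induced from the summands $i\le l$ of the source to the summands $i\ge l$ of the target has rank $m_l$. Changing one entry changes the rank by at most one. So it suffices to attain the least of the upper bounds, say $\rho$.

Choose bases in which the $i$th diagonal block has $m_i$ entries equal to $1$, in distinct rows and columns, and zeros elsewhere. Mark these positions and all the free positions. Let $Z$ be a set of rows and columns covering the marked positions. We claim $|Z|\ge\rho$. If $Z$ contains every column, take $l\ll0$. Otherwise let $l$ be the last block with a column outside $Z$. Then $Z$ contains all columns of the blocks $i>l$, all rows of the blocks $i<l$, and at least $m_l$ rows or columns of block $l$. This proves the claim.

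By K\"onig's theorem there are $\rho$ marked positions in distinct rows and columns. View the corresponding minor as a polynomial in the free entries. Each of its terms is determined by the free entries it involves, so there is no cancellation. The minor is thus nonzero, and of degree at most one in each variable. Hence it takes a nonzero value over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
For $p<q$ with $p\equiv q\pmod a$, let $C_{p,q}$ be the cyclic $k[x]$-module with generator in degree $p$ and relation in degree $q$. An $S$-module of finite length is the same thing as a $k[x]$-module $M=\bigoplus C_{p,q}^{\,n_{p,q}}$ with an arbitrary $k[x]$-linear map $y\colon M(-b)\to M$ of degree zero. The source of $y$ has $n_{p-b,q-b}$ copies of $C_{p,q}$.

The space of degree zero maps $C_{p,q}\to C_{p',q'}$ is one dimensional if $p'\le p<q'\le q$ and $p\equiv p'\pmod a$, and is zero otherwise. A nonzero such map is nonzero on $\Tor^{k[x]}_0(-,k)$ exactly when $p=p'$. It is nonzero on $\Tor^{k[x]}_1(-,k)$ exactly when $q=q'$. Thus $y$ induces, on $\Tor_0$ in degree $p$ and on $\Tor_1$ in degree $q$, maps
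\[
\phi_p\colon\bigoplus_qk^{n_{p-b,q-b}}\to\bigoplus_qk^{n_{p,q}}\quad\text{and}\quad\psi_q\colon\bigoplus_pk^{n_{p-b,q-b}}\to\bigoplus_pk^{n_{p,q}}\,.
\]
Both have the shape in Lemma~\ref{le:ranks}. The component of $y$ between the copies of $C_{p,q}$ is a diagonal block of $\phi_p$ and of $\psi_q$; let $m_{p,q}$ be its rank. Every other component of $y$ occurs in at most one of these maps. So, once the diagonal blocks are fixed, the free blocks of all the $\phi_p$ and $\psi_q$ can be chosen independently. By the lemma, the possible values of $n_{p,q}$, $m_{p,q}$, $r_p:=\rank\phi_p$, and $s_q:=\rank\psi_q$ are precisely the integer solutions of \ref{ch:system}.

The Koszul complex of $M$ on $x,y$ is the mapping cone of $y$ acting on the Koszul complex on $x$. Its long exact sequence gives \eqref{eq:two}.

Finally, suppose $\beta(M)$ is supported in internal degrees $[\alpha,\omega]$. Then $M$ is generated in degrees at least $\alpha$, and its socle lies in degrees at most $\omega-a-b$. So $n_{p,q}=0$ unless $\alpha\le p<q\le\omega$. What remains of \ref{ch:system} is a finite system in finitely many unknowns, and it defines a rational polyhedral cone. Linear images and linear sections of such cones are again polyhedral.
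\end{proof}

\section{Polynomial rings in three variables}
Set $\fn:=(X,Y)\subset k[X,Y]$. For a finite dimensional $k[X,Y]$-module $W$, not necessarily graded, set
\[
\mu(W):=\dim_kW/\fn W\qquad\text{and}\qquad\sigma(W):=\dim_k(0:_W\fn)\,.
\]
For $T_n:=k[X,Y]/\fn^n$ the triple $(\dim_k,\sigma,\mu)$ equals $\theta_n:=\big(\binom{n+1}2,n,1\big)$. The next lemma is a version for modules of the classical bound on the socle that comes from the Hilbert-Burch theorem. It is used again in Section~\ref{se:four}.

\begin{lemma}
\label{le:socle}
For each $n\ge1$ one has $\dim_kW\ge n\,\sigma(W)-\binom n2\mu(W)$. If equality holds, then $\fn^nW=0$.
\end{lemma}

\begin{proof}
Passing to the $k$-dual interchanges $\mu$ and $\sigma$ and preserves annihilators. So we may prove the statement with $\mu$ and $\sigma$ interchanged.

For a finite dimensional module $N$, the Koszul complex on $X,Y$ has Euler characteristic zero. Hence $\dim_k\Tor_1(N,k)=\mu(N)+\sigma(N)$. The exact sequence
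\[
\Tor_1(N,k)\longrightarrow\Tor_1(N/\fn N,k)\cong k^{2\mu(N)}\longrightarrow\Tor_0(\fn N,k)
\]
then gives $\mu(\fn N)\ge\mu(N)-\sigma(N)$. Since $\sigma(\fn^jW)\le\sigma(W)$, induction yields $\mu(\fn^jW)\ge\mu(W)-j\sigma(W)$. Summing over $0\le j<n$ we get
\[
\dim_kW-\dim_k\fn^nW\ge n\,\mu(W)-\tbinom n2\sigma(W)\,.\qedhere
\]
\end{proof}

\begin{theorem}
\label{th:three}
Let $S:=k[x,y,z]$ with $\deg x=\deg y=2$ and $\deg z=3$. Set
\[
\Omega:=\{(i,2i+j)\mid 0\le i\le2,\ j=0,2,4\}\cup\{(i,2i+j)\mid1\le i\le3,\ j=9,11,13\}\,.
\]
The cone $\bcone^3(S)\cap V_\Omega$ is not spanned by finitely many vectors.
\end{theorem}

\begin{proof}
Set $A:=S/zS$. For an $S$-module $M$ of finite length, set $Q:=M/zM$ and $K:=(0:_Mz)$. There is a long exact sequence
\[
\cdots\to\Tor^A_{i-1}(K(-3),k)\to\Tor^S_i(M,k)\to\Tor^A_i(Q,k)\to\cdots
\]
When $Q$ and $K$ are concentrated in even degrees, it splits according to parity:
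\begin{equation}
\label{eq:parity}
\beta^S_{i,j}(M)=\begin{cases}\beta^A_{i,j}(Q)&\text{for $j$ even,}\\ \beta^A_{i-1,j-3}(K)&\text{for $j$ odd.}\end{cases}
\end{equation}

We claim that $\beta(M)\in V_\Omega$ if and only if $Q$ lives in degrees $0,2,4$ and $K$ lives in degrees $8,10,12$. The latter conditions imply the former, by \eqref{eq:parity}. Suppose $\beta(M)\in V_\Omega$. Then $M$ is generated in degrees $0,2,4$, and its socle lies in degrees $8,10,12$. These are also the generators of $Q$ and the socle of $K$. As $A$ lives in even degrees, so do $Q$ and $K$. Now \eqref{eq:parity} shows that the socle of $Q$ lies in degrees at most $4$, and that $K$ is generated in degrees at least $8$. This proves the claim.

Decompose such an $M$ into cyclic $k[z]$-modules. Comparing degrees modulo $3$, each summand runs from degree $0$ to $12$, from $2$ to $8$, or from $4$ to $10$. So $z^2\colon M_j\to M_{j+6}$ is bijective for $j=0,2,4,6$. Use these maps to identify $M_{2i}$, for $0\le i\le6$, with a space $W_i$ that depends only on $i$ modulo $3$. Then $x$ and $y$ make $W:=W_0\oplus W_1\oplus W_2$ a $\bbZ/3$-graded $k[X,Y]$-module. The $A$-modules $Q$ and $K$ are its segments $W_0\to W_1\to W_2$ and $W_1\to W_2\to W_0$. Reading off their generators and socles from \eqref{eq:parity}, with $\beta:=\beta(M)$, gives
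\begin{align*}
\dim_kW&=\beta_{0,0}+\beta_{1,11}+\beta_{2,8}\,,\\
\sigma(W)&=\beta_{2,4}+\beta_{2,6}+\beta_{3,17}\,,\\
\mu(W)&=\beta_{0,2}+\beta_{0,4}+\beta_{1,15}\,.
\end{align*}

Every finite dimensional $\bbZ/3$-graded module $W$ arises in this way. Indeed, place $W_{2j\bmod3}$ in degree $j$ for each $j\in\bbZ$, and let $x,y,z$ act as $X,Y,1$. The degrees $0,2,3,4,\dots$ form a submodule, and the degrees $11,13,14,\dots$ form a smaller one. Their quotient is the required $M$.

The three linear forms above therefore map $\bcone^3(S)\cap V_\Omega$ onto a cone $C\subset\bbQ^3$ that contains every $\theta_m$. By Lemma~\ref{le:socle}, the forms $\lambda_n(u,v,w):=u-nv+\binom n2w$ are non-negative on $C$. One has
\[
\lambda_n(\theta_m)=\tfrac12(m-n)(m-n+1)\,.
\]
So the independent forms $\lambda_n$ and $\lambda_{n+1}$ both vanish at $\theta_n$. Hence each $\theta_n$ spans an extremal ray of $C$, and $C$ is not finitely generated.
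\end{proof}

\section{Polynomial rings in four variables}
\label{se:four}

\begin{chunk}
\label{ch:weights}
For $q\ge2$ set
\[
S(q):=k[x_1,x_2,x_3,x_4]\qquad\text{with }\deg x_l=q^4+q^{l-1}\,.
\]
A monomial $x^u$ with $|u|:=\sum u_l<q$ is the only monomial of its degree. Indeed, its degree is $|u|q^4+\sum u_lq^{l-1}$, which is less than $(|u|+1)q^4$. Any $x^{u'}$ of the same degree thus has $|u'|\le|u|<q$, and the expansion of the degree in base $q$ gives $u'=u$.

Let $\bsf=f_1,\dots,f_m$ be noncommutative polynomials with integer coefficients. A tuple $A$ of endomorphisms of $k^r$ has a \emph{rank vector}
\[
(r;\rank f_1(A),\dots,\rank f_m(A))\,.
\]
Rank vectors add under direct sums. Let $\rcone_k(\bsf)\subseteq\bbQ^{1+m}$ be the cone they span.
\end{chunk}

\begin{theorem}
\label{th:universal}
For each $\bsf$ and all $q\gg0$ there is a linear map $L\colon\bbQ^{1+m}\to V$ such that, for every field $k$, one has
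\[
L^{-1}\big(\bcone^4(S(q))\big)=\rcone_k(\bsf)\,.
\]
\end{theorem}

This is obtained by composing the maps in Propositions~\ref{pr:subspaces} and \ref{pr:staudt}.

\subsection*{Systems of subspaces}
Let $\Gamma$ be a finite simple graph. A \emph{$\Gamma$-system} is a finite dimensional $k$-vector space $U$ with a subspace $U_v$ for each vertex $v$. Its \emph{dimension vector} $\xi$ has entries
\[
\xi_0:=\dim U\,,\qquad\xi_v:=\dim U_v\,,\qquad\xi_{vw}:=\dim(U_v\cap U_w)\ \text{ for each edge } vw\,.
\]
Let $\dcone_k(\Gamma)$ be the rational cone spanned by these vectors.

\begin{proposition}
\label{pr:subspaces}
If $\Gamma$ has $n\ge1$ vertices and $q>4n+4$, there is a linear map $L$, independent of $k$, with $L^{-1}(\bcone^4(S(q)))=\dcone_k(\Gamma)$.
\end{proposition}

\begin{proof}
Number the vertices $1,\dots,n$. Form the bipartite graph with vertices $i$ and $i'$, with edges $ii'$, and with an edge $ij'$ for each edge $ij$ of $\Gamma$ with $i<j$. The conditions $\xi_i=\xi_{i'}=\xi_{ii'}$ force $U_i=U_{i'}$. So $\dcone_k(\Gamma)$ is the preimage, under a linear map, of the cone of the new graph. We replace $\Gamma$ by the new graph.

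Write $S:=S(q)$, and set
\[
m_i:=x_1^{2i}x_2^{2(n+1-i)}\qquad\text{and}\qquad m_{i'}:=x_3^{2i}x_4^{2(n+1-i)}\,.
\]
For a monomial $m$, let $m^-$ be obtained by lowering each positive exponent by one. Let $J$ be the ideal generated by $x_1^{2n+1},\dots,x_4^{2n+1}$ and by $\lcm(m_v,m_w)^-$ for all distinct non-adjacent vertices $v,w$.

Call a monomial \emph{special} if it divides $m_vm_w$ for some edge $vw$. Every $m_v$ is special. If $vw$ is an edge and $m_u^-$ divides $m_vm_w$, then comparing exponents shows $u\in\{v,w\}$. It follows that no special monomial lies in $J$. By \ref{ch:weights}, a special monomial is the only monomial of its degree.

For a set $I$ of vertices, let $\beta_I$ be the Betti table of $S/(J+(m_v\mid v\in I))$. Define
\[
L(\xi):=\xi_0\beta_\emptyset+\sum_v\xi_v(\beta_v-\beta_\emptyset)+\sum_{\text{edges } vw}\xi_{vw}(\beta_{vw}-\beta_v-\beta_w+\beta_\emptyset)\,.
\]
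The Betti numbers of a monomial ideal in four variables are computed by the homology of simplicial complexes on at most four vertices \cite[Theorem~1.34]{MS}. That homology is torsion-free, so $L$ does not depend on $k$. It now suffices to prove that $L(\xi)$ is the table of a module of finite length if and only if $\xi$ is a dimension vector.

Suppose $\xi$ is the dimension vector of a system $U$. Let $N$ be the quotient of $U\otimes_kS/J$ by the submodule generated by the $U_v\otimes m_v$. It has finite length and is multigraded. Its component $N_m$ is zero for $m\in J$, and is $U/\sum_{m_v\mid m}U_v$ otherwise. We check that $\beta(N)=L(\xi)$ in each multidegree $m$.

The Koszul complex in multidegree $m$ involves only the components indexed by monomials that divide $m$ and are divisible by $m^-$. Set $I:=\{v\mid m_v\text{ divides }m\}$. If $I$ contains two non-adjacent vertices, then $m^-\in J$. In that case the Koszul complex vanishes in multidegree $m$, both for $N$ and for all the cyclic modules in the definition of $L$.

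Otherwise, since $\Gamma$ is bipartite, $I$ is empty, a vertex, or an edge. In multidegree $m$, the terms of $L(\xi)$ that involve a vertex outside $I$ vanish, and the Koszul complex of $N$ depends only on the $U_v$ with $v\in I$. Say $I=\{v,w\}$, and choose a basis of $U$ adapted to $U_v$ and $U_w$. The complex splits into copies of those computing $\beta_{vw},\beta_v,\beta_w,\beta_\emptyset$, with respective multiplicities
\[
\xi_{vw}\,,\qquad\xi_v-\xi_{vw}\,,\qquad\xi_w-\xi_{vw}\,,\qquad\xi_0-\xi_v-\xi_w+\xi_{vw}\,.
\]
This agrees with $L(\xi)$. The cases $|I|\le1$ are the same, with fewer summands.

Conversely, suppose $\beta(M)=L(\xi)$ for some $S$-module $M$ and some rational vector $\xi$. The Hilbert function is a linear function of the Betti table. So the following facts can be read off from the cyclic modules defining $L$.
\begin{enumerate}[\quad\rm(a)]
\item $M$ is generated in degree $0$, and $\dim M_0=\xi_0$.
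\item $M$ has dimension $\xi_0-\xi_v$ in degree $\deg m_v$. For each edge $vw$, it has dimension $\xi_0-\xi_v-\xi_w+\xi_{vw}$ in degree $\deg (m_vm_w)$.
\item $\beta_{1,\deg m}(M)=0$ if $m$ is special and is not one of the $m_v$.
\end{enumerate}
Write $M=(U\otimes_kS)/Z$ with $U:=M_0$. For special $m$ one has $Z_{\deg m}=U(m)\otimes m$ for a subspace $U(m)\subseteq U$. Set $U_v:=U(m_v)$. It has dimension $\xi_v$, by (b).

Let $vw$ be an edge. A minimal generator of $Z$ that contributes to the degree of $m_vm_w$ must have the degree of a divisor of $m_vm_w$, because that monomial is the only one of its degree. By (c), this divisor is $m_v$ or $m_w$. Hence $U(m_vm_w)=U_v+U_w$, and (b) gives $\dim(U_v\cap U_w)=\xi_{vw}$.
\end{proof}

The next step is a form of the classical von Staudt construction; compare \cite{KPY}.

\begin{proposition}
\label{pr:staudt}
For each $\bsf$ there are a graph $\Gamma$ and a linear map $L'$, independent of $k$, with $L'^{-1}(\dcone_k(\Gamma))=\rcone_k(\bsf)$.
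\end{proposition}

\begin{proof}
Let $W$ have dimension $r$. Let $\iota_1,\iota_2,\iota_3$ be the inclusions of $W$ in $U:=W^3$, with images $W_1,W_2,W_3$. For $i\ne j$ and an endomorphism $A$ of $W$, set
\[
\Delta_{ij}(A):=\{\iota_iw-\iota_jAw\mid w\in W\}\,.
\]
These are exactly the $r$-dimensional subspaces of $W_i+W_j$ that meet $W_j$ in zero. One has $\Delta_{ij}(1)=\Delta_{ji}(1)$ and $\Delta_{12}(0)=W_1$. For $\{i,j,l\}=\{1,2,3\}$, direct computation gives
\begin{gather*}
\Delta_{il}(BA)=\big(\Delta_{ij}(A)+\Delta_{jl}(B)\big)\cap(W_i+W_l)\,,\\
\Delta_{12}(A+B)=\Big(\big((\Delta_{12}(A)+W_3)\cap(\Delta_{13}(B)+W_2)\big)+\Delta_{32}(1)\Big)\cap(W_1+W_2)\,.
\end{gather*}
In these formulas each sum has dimension $2r$ and each intersection has dimension $r$, whatever $A$ and $B$ are.

Given a tuple $A=(A_1,\dots,A_n)$, take as \emph{initial} subspaces the $W_i$, $\Delta_{12}(1)$, $\Delta_{23}(1)$, and the $\Delta_{12}(A_h)$. The first formula produces $\Delta_{13}(1)$. From $\Delta_{12}(B)$ it then produces $\Delta_{13}(B)$ and $\Delta_{32}(B)$. So, in position $12$, we can form both products and sums. Write $f_h=f_h^+-f_h^-$, where $f_h^\pm$ have non-negative coefficients. All the $\Delta_{12}(f_h^\pm(A))$ are then obtained from the initial subspaces by a fixed finite list of \emph{steps}, each a sum or an intersection of two earlier subspaces. Include among the steps the sums $W_i+W_j$ and $(W_1+W_2)+W_3$.

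Let $\Gamma$ have a vertex for each initial subspace and for each step, and the following edges.
\begin{enumerate}[\quad\rm(i)]
\item For each step, join its two inputs to each other and to its output.
\item Join each initial $\Delta_{ij}(-)$ to $W_j$ and to $W_i+W_j$. Also join $\Delta_{12}(1)$ to $W_1$, and $\Delta_{23}(1)$ to $W_2$.
\item For each $h$, add two vertices carrying copies of $\Delta_{12}(f_h^+(A))$ and $\Delta_{12}(f_h^-(A))$. Join them to each other, and join each to its original.
\end{enumerate}
The edge between the two copies in (iii) has value $r-\rank f_h(A)$. Every other entry of the dimension vector is a fixed multiple of $r$. Thus the dimension vector is a linear function $L'$ of the rank vector.

Conversely, consider any $\Gamma$-system with dimension vector $L'(r;\rho_1,\dots,\rho_m)$. The edges in (i) impose the containments and dimensions that force each step to be the designated sum or intersection. In particular $U=W_1\oplus W_2\oplus W_3$. By (ii), the two subspaces labeled $\Delta_{12}(1)$ and $\Delta_{23}(1)$ are graphs of isomorphisms, which we use to identify the three summands. The remaining initial subspaces then have the form $\Delta_{12}(A_h)$. The formulas above and the edges in (iii) give $\rho_h=\rank f_h(A)$.
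\end{proof}

\subsection*{Consequences}
We use two facts about groups. The first is Slobodskoi's theorem \cite{Sl}, in the form given in \cite[Theorem~2.1]{BW}: there is a finitely presented group $G$ for which no algorithm decides whether a word is trivial in every finite quotient. The second is Malcev's theorem \cite{Ma}: finitely generated linear groups are residually finite.

\begin{theorem}
\label{th:four}
For all $q\gg0$, and every field $k$, the following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item The cone $\bcone^4(S(q))$ is not closed.
\item It differs from the corresponding cone over any field of another characteristic.
\item No algorithm decides whether an integer table belongs to it. This remains so for tables supported on a fixed finite set $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:universal}, it suffices to find for each part one list $\bsf$ such that $\rcone_k(\bsf)$ has the corresponding property.

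(1) Take $\bsf=\big(P,\ Q,\ PX-(X-X^2)P,\ QX-(1-X)Q\big)$. We first show that $(1;1,1,0,0)$ is not in $\rcone_k(\bsf)$. Otherwise some matrix $X$ of positive size is conjugate to both $X-X^2$ and $1-X$. The maps $\lambda\mapsto\lambda-\lambda^2$ and $\lambda\mapsto1-\lambda$ then permute its eigenvalues in $\bar k$. The first map takes the same value at $\lambda$ and at $1-\lambda$, so every eigenvalue satisfies $2\lambda=1$. There is thus only one eigenvalue. It satisfies $\lambda-\lambda^2=\lambda$, so $\lambda=0$, a contradiction.

Now let $X$ be the companion matrix of $t^r$. It is conjugate to $X-X^2$. The matrix $1-X$ has a cyclic vector, so it is conjugate to a companion matrix, and that matrix differs from $X$ in exactly one column. Hence $(1;1,1,0,1/r)$ is in $\rcone_k(\bsf)$ for every $r\geq1$.

(2) Take $\bsf=(XY-YX-1,\ X)$, and let $p$ be a prime. In characteristic $p$, the operators $X=d/dt$ and $Y=t$ on $k[t]/(t^p)$ have rank vector $(p;0,p-1)$.

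Suppose the characteristic is $0$ or exceeds $p$, and $XY-YX=1$ on $k^r$. For $v\in\ker X$ one has $X^jY^jv=j!\,v$. So $X^j$ maps $\ker X^{j+1}$ onto $\ker X$ for $0\le j\le p$. Hence $r\ge(p+1)\dim\ker X$, and $(p;0,p-1)$ is not in $\rcone_k(\bsf)$. These vectors therefore separate any two characteristics.

(3) Present Slobodskoi's group $G$ as a monoid, with generators $g_1,\dots,g_e$ and finitely many relations. List all the words in these generators by setting
\[
\omega_0:=1\qquad\text{and}\qquad\omega_{ej+i}:=g_i\,\omega_j\quad\text{for } j\ge0 \text{ and } 1\le i\le e\,.
\]
Consider variables $g_1,\dots,g_e,X,Y,A,B,D,E,P,\Phi$. Impose the relations of $G$ and, for $1\le i\le e$, the relations
\begin{gather*}
XY=YX,\qquad XP=YP=0,\qquad1=E+XA+YB,\\
g_iX=Xg_i,\qquad g_iE=Eg_i,\qquad\Phi E=E,\qquad\Phi X=X^e\Phi,\\
DE=E,\qquad DY=Y,\qquad DX^i\Phi=X^i\Phi g_iD\,.
\end{gather*}
Let $\bsf$ consist of the polynomials expressing these relations, followed by $E$, $P$, and $(D-1)P$. For $n\ge1$ set
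\[
\eta_n:=\Big(\tbinom{n+1}2;\ 0,\dots,0,\ 1,\ n,\ \tfrac12\Big)\,.
\]
We claim that $\eta_n\in\rcone_k(\bsf)$ if and only if $\omega_{n-1}$ is non-trivial in some finite quotient of $G$. This proves (3), since the tables $L(\eta_n)$ are computable and lie in a fixed $V_\Omega$, and denominators can be cleared.

Suppose operators on a space $W$ have rank vector $s\eta_n$ with $s>0$. Set $W_0:=EW$, a space of dimension $s$. The first line of relations makes $W$ a $k[X,Y]$-module with $W=W_0+\fn W$ and $PW\subseteq(0:_W\fn)$. So $\mu(W)\le s$ and $\sigma(W)\ge ns$. Lemma~\ref{le:socle} gives
\[
\tbinom{n+1}2s=\dim W\ge n\,\sigma(W)-\tbinom n2\mu(W)\ge n^2s-\tbinom n2s=\tbinom{n+1}2s\,.
\]
Equality holds throughout, so $\fn^nW=0$. The map $T_n\otimes_kW_0\to W$ is therefore onto, and by dimensions it is bijective. In particular
\[
PW\subseteq(0:_W\fn)\subseteq X^{n-1}W_0+YW\,.
\]

The group $G$ acts on $W_0$, and $D$ and $\Phi$ fix $W_0$ pointwise. We show by induction that $DX^jv=X^j\omega_jv$ for all $v\in W_0$. This is clear for $j=0$. The inductive step is
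\[
DX^{ej+i}v=DX^i\Phi X^jv=X^i\Phi g_iDX^jv=X^i\Phi X^jg_i\omega_jv=X^{ej+i}\omega_{ej+i}v\,.
\]
Since $(D-1)P\neq0$ and $(D-1)Y=0$, the operator $D-1$ is nonzero on $X^{n-1}W_0$. So $\omega_{n-1}$ acts non-trivially on $W_0$. By Malcev's theorem it is non-trivial in a finite quotient of $G$.

Conversely, suppose $\omega_{n-1}$ is non-trivial in a finite quotient $H$. On the regular representation of $H$, the rank of $\omega_{n-1}-1$ is at least $|H|/2$. Adding trivial representations gives a representation $W_0\neq0$ on which this rank is exactly half of $s:=\dim W_0$.

Set $W:=T_n\otimes_kW_0$, with $X,Y$ acting on the first factor and $G$ on the second. Let $E$ and $P$ be the projections onto the components of degree $0$ and $n-1$. The image of $1-E$ is $XW+YW$, so suitable $A$ and $B$ exist. Let $\Phi$ be induced by the endomorphism $X\mapsto X^e$, $Y\mapsto0$ of $T_n$. Let $D$ act as $\omega_j$ on $X^j\otimes W_0$ and as the identity on $YW$.

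Both sides of the relation $DX^i\Phi=X^i\Phi g_iD$ vanish on $YW$, and both send $X^j\otimes v$ to $X^{ej+i}\otimes g_i\omega_jv$. The other relations are immediate. Finally, $(D-1)P$ has the same rank as $\omega_{n-1}-1$ on $W_0$. So the rank vector is $s\eta_n$.
\end{proof}

\end{document}
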